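\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}

\begin{document}
\title{The isomorphism problem for infinite attachment random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infinite graph produced by a preferential or uniform attachment process that runs forever. Each new vertex sends $m$ edges, whose heads are chosen with probability proportional to $(\text{degree}+\delta)^{\alpha}$. For the Barab\'asi--Albert rule, R.D. Kleinberg and J.M. Kleinberg showed that two independent samples are almost surely isomorphic if $m\leq 2$, and non-isomorphic with positive probability if $m\geq 3$. We prove that for $m\geq 3$ they are almost surely non-isomorphic. More generally, we decide for all $m\geq 1$, $\alpha\geq 0$ and $\delta>-m$ whether the probability of isomorphism is $0$, $1$, or strictly in between. Whenever it is $0$, the graph almost surely has no symmetries and each of its vertices is first-order definable.
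\end{abstract}

\maketitle

\section{Introduction}

A classical theorem going back to Erd\H{o}s and R\'enyi~\cite{ER} says that tossing a fair coin for every pair of positive integers produces, almost surely (a.s.), one and the same graph up to isomorphism. This is the infinite counterpart of the first-order (FO) zero-one law for the binomial random graph. In this paper, we determine what becomes of this theorem when the graph is grown by attachment.\\

Let us define the model. Fix $m\in\N$, $\alpha\geq 0$ and $\delta>-m$. The process starts from a {\it seed} $\vec G_{n_0}$, an arbitrary directed multigraph on $[n_0]:=\{1,\ldots,n_0\}$ in which all degrees exceed $-\delta$. Loops are allowed, and degrees count all ends of edges. Given $\vec G_n$, put
$$
W_n(v)=\deg_n v+\delta,\qquad S_n=\sum_{v\leq n}W_n(v)^{\alpha},\qquad p_n(v)=W_n(v)^{\alpha}/S_n .
$$
The vertex $n+1$ then sends $m$ edges, whose heads are chosen independently according to $p_n$. Thus $\alpha=0$ gives uniform attachment, and $\alpha=1$, $\delta=0$ gives the Barab\'asi--Albert rule. Let $\vec G$ be the union of all $\vec G_n$. Let $G$ be the simple graph obtained from $\vec G$ by forgetting directions, multiplicities and loops, and let $G_n=G|_{[n]}$ be its subgraph induced on $[n]$. Unless stated otherwise, a prime marks an independent copy of the process. An {\it embedding} is an injective map sending edges to edges.

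The isomorphism problem for these graphs was introduced by R.D. Kleinberg and J.M. Kleinberg~\cite{KK}. For the Barab\'asi--Albert rule, they proved that two independent samples are a.s. isomorphic if $m\leq 2$, and that this fails if $m\geq 3$. For $m\geq 3$, their theorem leaves open whether the probability of isomorphism is zero, or whether some isomorphism class has positive probability. The second alternative does occur for trees with $\alpha>1$, by the work of Oliveira and Spencer~\cite{OS}. Later papers on infinite limits~\cite{BD,E15,E16} deal with processes in which the number of new edges varies. To our knowledge, the question for fixed $m\geq 3$ has remained open.

Our approach comes from the study of logical limit laws. Malyshkin and Zhukovskii~\cite{MZ} proved a convergence law for FO sentences with at most $m-2$ variables on finite uniform attachment graphs (see~\cite{O} for later work). Their key observation is that small subgraphs with more than one cycle eventually stop appearing. Such subgraphs therefore stay inside a finite initial piece, and two graphs sharing this piece can be compared directly. We apply this observation to subgraphs of all sizes at once, and use the comparison to rule out isomorphisms.\\

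For $\alpha\leq 1$, set
$$
\beta=1\quad\text{if }\alpha<1,\qquad\qquad \beta=\frac{m+\delta}{2m+\delta}\quad\text{if }\alpha=1 .
$$
Our main result is the following trichotomy.

\begin{theorem}
\label{th:iso}
For every seed, the following hold.
\begin{enumerate}
\item If $\alpha\leq 1$ and $m\beta\leq 1$, then a.s. $\vec G\cong\vec G'$.
\item If $\alpha\leq 1$ and $m\beta>1$, then a.s. $G\not\cong G'$. Moreover, a.s. neither graph embeds into the other.
\item If $\alpha>1$, then $0<\Pr(\vec G\cong\vec G')\leq\Pr(G\cong G')<1$.
\end{enumerate}
\end{theorem}

{\it Remark}. Part 2 covers the Barab\'asi--Albert rule for all $m\geq 3$, and uniform and sublinear attachment for all $m\geq 2$. For $\alpha=1$ and $m\geq 2$, the limit is unique exactly when the power-law exponent $3+\delta/m$ of the degrees is at most $2+\frac{1}{m-1}$.\\

In the range of Part 2 we can say more. Put $d=\lfloor 1/\beta\rfloor+1$, so that $2\leq d\leq m$. Call a finite non-empty graph {\it dense} if its minimum degree is at least $d$ and no two of its vertices of degree $2$ are adjacent. For the Barab\'asi--Albert rule, this just means minimum degree at least $3$.

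\begin{theorem}
\label{th:rigid}
Let $\alpha\leq 1$ and $m\beta>1$. Then a.s.
\begin{enumerate}
\item only finitely many dense graphs, up to isomorphism, embed into both $G$ and $G'$;
\item the identity is the only embedding of $G$ into itself;
\item every vertex $v$ lies in a finite subgraph of $G$ all of whose embeddings into $G$ fix $v$. In particular, $v$ is defined by an existential FO formula.
\end{enumerate}
\end{theorem}

Asymmetry of the finite Barab\'asi--Albert graph with $m\geq 3$ was proved in~\cite{LMS}. That result does not give Part 2, since an automorphism of $G$ need not preserve any of the sets $[n]$.

The same tools have two further consequences. We say that $G$ obeys the $\mathrm{FO}^{\gamma}$ {\it zero-one law} if every FO sentence with at most $\gamma$ different variables is true on $G$ with probability $0$ or $1$.

\begin{theorem}
\label{th:law}
Let $\alpha\leq 1$ and $m\beta>1$, and let $G_{n_0}$ be triangle-free. Then $G$ obeys the $\mathrm{FO}^{\gamma}$ zero-one law if and only if $\gamma\leq d$.
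\end{theorem}

R\'acz and Sridhar~\cite{RS} considered two graphs that grow together until time $t$ and independently afterwards. For uniform and preferential attachment trees, they showed that $t$ can be estimated from the two unlabelled graphs with vanishing relative error. We obtain this for $m\geq 2$ in the range of Theorem~\ref{th:rigid}.

\begin{theorem}
\label{th:split}
Let $\alpha\leq 1$ and $m\beta>1$. Suppose that $\vec G_t=\vec G'_t$ and that the two processes continue independently. For $t\leq n\leq\infty$, let $\hat t_n$ be the supremum of all $k$ such that some dense graph with $k$ vertices and at least $mk-k/\ln k$ edges embeds into both $G_n$ and $G'_n$ (with $G_\infty=G$, $G'_\infty=G'$ and $\sup\varnothing=0$). Then $\sup_{n\geq t}|\hat t_n/t-1|\to 0$ in probability as $t\to\infty$.
\end{theorem}

Several ingredients have precedents. The proof of Part 1 of Theorem~\ref{th:iso} is the back-and-forth argument of~\cite{KK}. Expected numbers of copies of a fixed graph were studied in~\cite{KK,GS}; here we need bounds that are uniform in the graph. Subgraphs with two cycles were used in~\cite{BCL} to locate the first vertex, and common subgraphs of large minimum degree were used in~\cite{CKMP} for graph alignment. Our use of single-edge modifications is in the spirit of insertion tolerance in percolation~\cite{LS}.\\

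Section~\ref{sec:main} derives Theorems~\ref{th:iso} and~\ref{th:rigid} from three lemmas. The first, on the local structure of $G$, is proved in Section~\ref{sec:local}. The second, on moving an edge, is proved in Section~\ref{sec:move}. The third treats $\alpha>1$ and is proved in Section~\ref{sec:super}. Section~\ref{sec:cons} contains the proofs of Theorems~\ref{th:law} and~\ref{th:split}, and Section~\ref{sec:disc} lists some questions.

\section{Proof of Theorems~\ref{th:iso} and~\ref{th:rigid}}
\label{sec:main}

A {\it history of length} $s$ lists the ordered $m$-tuples of heads chosen by the vertices $n_0+1,\ldots,s$. Every finite history has positive probability. We identify events with sets of infinite histories and complete the measure, so that events such as $\{G\cong G'\}$ are measurable. Let $\F_n$ be generated by the history of length $n$. For a finite history $h$, let $\mu_h$ be the conditional law of its continuation.

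We repeatedly use L\'evy's extension of the Borel--Cantelli lemma~\cite[Theorem 12.15]{W}. It states that if $A_{n+1}\in\F_{n+1}$ and $q_n=\Pr(A_{n+1}\mid\F_n)$, then a.s. on the event $\{\sum q_n=\infty\}$ the number of $j\leq n$ for which $A_j$ occurs is $(1+o(1))\sum_{j<n}q_j$.

When $m\beta>1$, we consider two properties of a graph on the vertex set $\N$.
\begin{itemize}
\item[${\sf Q1}$] For every $k$, there are finitely many dense subgraphs with $k$ vertices.
\item[${\sf Q2}$] Every vertex belongs to a dense subgraph.
\end{itemize}
A {\it bowtie} consists of two triangles with exactly one common vertex.

\begin{lemma}
\label{lem:local}
Let $\alpha\leq 1$.
\begin{enumerate}
\item A.s., for every $v$, we have $p_n(v)\to 0$ and $\liminf_n n^{\beta}p_n(v)>0$.
\item If $m\beta>1$, then a.s. $G$ has ${\sf Q1}$, and only finitely many dense graphs embed into both $G$ and $G'$. If in addition $d=2$, then a.s. $G$ contains finitely many bowties.
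\item If $m\beta>1$, then a.s. $G$ has ${\sf Q2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:move}
Let $\alpha\leq 1$.
\begin{enumerate}
\item If $h$ and $h'$ are finite histories of equal length, then $\mu_h$ and $\mu_{h'}$ have the same null sets.
\item Let $\Pr(A)>0$, $u\neq w$ and $s\geq\max\{n_0,u,w\}$. Then there are a vertex $x>s$ and two histories in $A$ that differ only in the head of the first edge of $x$. This head is $u$ in one history and $w$ in the other, and no other edge of $x$ has its head in $\{u,w\}$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:super}
Let $\alpha>1$, let $L$ be an integer with $(\alpha-1)L>1$, and let $h$ be a history of length $s$. With positive probability, the process starts with $h$, no vertex outside $[s]$ sends an edge to $[s]\setminus\{1\}$, and every component of $\vec G|_{\N\setminus[s]}$ has fewer than $L$ edges.
\end{lemma}

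\subsection{The case $\alpha\leq 1$, $m\beta\leq 1$}

By Part 1 of Lemma~\ref{lem:local}, a.s. $\sum_n p_n(v_1)\cdots p_n(v_m)=\infty$ for all $v_1,\ldots,v_m$. Hence a.s., in both $\vec G$ and $\vec G'$, every $m$-tuple of vertices is the tuple of heads of infinitely many vertices.

Call a set {\it closed} if it contains $[n_0]$ and the heads of all edges sent by its vertices. Suppose that $f$ is an isomorphism between finite closed sets $X$ in $\vec G$ and $X'$ in $\vec G'$. Let $v$ be the least vertex outside $X$. Its heads $v_1,\ldots,v_m$ lie in $X$. Choose $v'\notin X'$ with heads $f(v_1),\ldots,f(v_m)$, and set $f(v)=v'$. No edge goes from $X$ to $v$ or from $X'$ to $v'$, so we again have an isomorphism between finite closed sets. Starting with the identity on $[n_0]$ and alternating the roles of the two graphs, we obtain $\vec G\cong\vec G'$. This proves Part 1 of Theorem~\ref{th:iso}.

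\subsection{The case $\alpha\leq 1$, $m\beta>1$}

The union of two dense graphs is dense. Since $d\geq 2$, joining two vertices of a dense graph by a new edge also gives a dense graph. We call a set of vertices dense if it induces a dense graph.

Part 1 of Theorem~\ref{th:rigid} is contained in Lemma~\ref{lem:local}. By ${\sf Q2}$, each of $G$ and $G'$ has arbitrarily large dense subgraphs. Therefore a.s. neither embeds into the other, which is Part 2 of Theorem~\ref{th:iso}.\\

For a graph $H$ with ${\sf Q1}$ and ${\sf Q2}$, let $\Gamma_k(H)$ be the union of its dense sets of size at most $k$. These sets are finite, increase with $k$, and exhaust $\N$. Each of them is dense or empty. An embedding of $H$ into itself maps $\Gamma_k(H)$ into $\Gamma_k(H)$. It therefore permutes this set and the edges inside it, for every $k$, and so it is an automorphism. Thus, for Part 2 of Theorem~\ref{th:rigid}, it suffices to exclude non-trivial automorphisms.

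Suppose that they exist with positive probability. Then there are $u\neq w$, an integer $k$ and a finite set $O\ni u,w$ such that the event
$$
A=\{G\text{ has }{\sf Q1}\text{ and }{\sf Q2},\ \ \Gamma_k(G)=O,\ \ \text{some automorphism maps }u\text{ to }w\}
$$
has positive probability. By Part 2 of Lemma~\ref{lem:move}, there are two graphs $H_1,H_2$ with these properties and a vertex $x\notin O$ such that $H_2$ is obtained from $H_1$ by deleting the edge $xu$ and adding the new edge $xw$.

The set $O$ is dense in both graphs. In a set $X\supseteq O$, a vertex of $O$ with a neighbour in $X\setminus O$ therefore has degree at least $3$. Hence a finite set $X\supseteq O$ is dense in $H_i$ if and only if, in $H_i|_X$,

--- all vertices of $X\setminus O$ have degree at least $d$, and

--- no two adjacent vertices of $X\setminus O$ both have degree $2$.

\noindent These conditions involve only the graph $H_i-O$ and the number of neighbours that each of its vertices has in $O$. So $H_1$ and $H_2$ have the same dense sets containing $O$.

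By ${\sf Q2}$, one of these sets contains $x$; let $\ell$ be its size. Let $\Lambda$ be the union of all dense sets $X\supseteq O$ with $|X|\leq\ell$. The set $\Lambda$ is the same for $H_1$ and $H_2$, contains $x$, and is finite by ${\sf Q1}$. Every automorphism of $H_i$ preserves $O=\Gamma_k(H_i)$, and hence preserves $\Lambda$. Writing $N_H(v)$ for the neighbourhood of $v$ in $H$, we get
$$
|N_{H_i}(u)\cap\Lambda|-|N_{H_i}(w)\cap\Lambda|=0\qquad\text{for }i=1,2 .
$$
But the left side decreases by $2$ when we pass from $H_1$ to $H_2$. This contradiction proves Part 2 of Theorem~\ref{th:rigid}.\\

Finally, suppose that Part 3 fails for a vertex $v$. Then, for every large $k$, some embedding of $G|_{\Gamma_k(G)}$ into $G$ moves $v$. By ${\sf Q1}$, there are finitely many such embeddings for each $k$. K\H{o}nig's lemma gives an embedding of $G$ into itself that moves $v$, contrary to Part 2. Theorem~\ref{th:rigid} is proved.

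\subsection{The case $\alpha>1$}

Apply Lemma~\ref{lem:super} with $s=n_0$. On the resulting event, the components of $\vec G|_{\N\setminus[s]}$ belong to a fixed finite list of directed multigraphs, and all other edges sent by their vertices go to the vertex $1$. The isomorphism class of $\vec G$ is then determined by how many times (possibly infinitely many) each member of the list occurs. There are countably many possibilities, so one of them has positive probability. Hence $\Pr(\vec G\cong\vec G')>0$.

On the same event, the vertex $1$ has infinite degree and all other degrees in $G$ are at most $B=n_0+m+L$. Now apply Lemma~\ref{lem:super} to a history in which the vertex $n_0+1$ has more than $B$ neighbours. We see that, with positive probability, $G$ has a vertex of finite degree greater than $B$. Hence $\Pr(G\cong G')<1$, and Theorem~\ref{th:iso} is proved.

\section{Proof of Lemma~\ref{lem:local}}
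\label{sec:local}

Below, $c$ and $C$ denote positive constants that may change from line to line. They may depend on the model and on parameters declared fixed, but not on $n$, $v$ or $k$.

\subsection{Attachment probabilities}

All the numbers $W_n(v)$ are at least some constant $b>0$, and their sum over $v\leq n$ is $(2m+\delta)n+O(1)$. Since $\alpha\leq 1$, we have $S_n=\Theta(n)$ and
\begin{equation}
\label{eq:basic}
c/n\leq p_n(v)\leq CW_n(v)/n .
\end{equation}

Fix an integer $q\geq 2$ and a real $\rho>q(1-\beta)$. We claim that
\begin{equation}
\label{eq:moment}
\E W_n(v)^q\leq C(n/v)^{\rho}\qquad\text{for }n\geq\max\{v,n_0\}.
\end{equation}
Write $W=W_n(v)$ and $\xi=W_{n+1}(v)-W\in\{0,\ldots,m\}$. Then
$$
(W+\xi)^q\leq W^q+qW^{q-1}\xi+CW^{q-2}\xi .
$$
The conditional mean $mp_n(v)$ of $\xi$ is $O(W^{\alpha}/n)$ if $\alpha<1$. If $\alpha=1$, it is $(1-\beta)W/n+O(1/n)$, because $W=O(n)$. Any power of $W$ lower than $W^q$ is at most an arbitrarily small multiple of $W^q$ plus a constant. So in both cases
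$$
\E\left[W_{n+1}(v)^q\mid\F_n\right]\leq(1+\rho/n)W^q+C/n .
$$
Thus $\E W_n(v)^q+C/\rho$ grows by a factor of at most $1+\rho/n$ at each step, and (\ref{eq:moment}) follows.

Fix $\varepsilon\in(0,\beta)$, and let $\mathcal E_K$ be the event that
\begin{equation}
\label{eq:EK}
p_n(v)\leq Kv^{\beta-1}n^{\varepsilon-\beta}\qquad\text{for all }n\geq n_0,\ v\leq n .
\end{equation}
Take $q>4/\varepsilon$ and $\rho=q(1-\beta)+1$. By Markov's inequality,
$$
\Pr\left(W_n(v)>(n/v)^{1-\beta}n^{\varepsilon}\right)\leq Cn^{-3},
$$
which is summable over all pairs $v\leq n$. By (\ref{eq:basic}) and the Borel--Cantelli lemma, a.s. $\mathcal E_K$ holds for some $K$. In particular, a.s. $p_n(v)\to 0$ for every $v$.

If $\alpha<1$, the lower bound in Part 1 is (\ref{eq:basic}). Let $\alpha=1$. By (\ref{eq:basic}) and L\'evy's lemma, a.s. $W_n(v)\to\infty$. When $W>m$, we have
$$
\frac{1}{W+\xi-m}\leq\frac{1}{W-m}\left(1-\frac{\xi}{W}\right),\qquad \E\left[\frac{\xi}{W}\,\Big|\,\F_n\right]=\frac{m}{S_n}.
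$$
Therefore, on the event $\{W_s(v)>m\}$, the sequence
$$
(W_n(v)-m)^{-1}\prod_{j=s}^{n-1}(1-m/S_j)^{-1},\qquad n\geq s,
$$
is a non-negative supermartingale, and so it is a.s. bounded. The product has order $n^{1-\beta}$. Hence a.s. $\liminf_n W_n(v)/n^{1-\beta}>0$, which completes the proof of Part 1.

\subsection{Counting dense subgraphs}

From now on, $m\beta>1$. Fix $K$. Given $\F_{j-1}$, a vertex $j>n_0$ is joined to given distinct vertices $i_1,\ldots,i_r<j$ with probability at most $\prod_{l}mp_{j-1}(i_l)$. Expose the vertices in order and use (\ref{eq:EK}) at each step. For every finite graph $F$ with $V(F)\subset\N$, we get
\begin{equation}
\label{eq:product}
\Pr(F\subseteq G,\ \mathcal E_K)\leq\prod_{ij\in E(F),\,i<j}C\,i^{\beta-1}j^{\varepsilon-\beta}.
\end{equation}
Here we take $C\geq n_0$, so that an edge inside the seed contributes a factor of at least $1$. Every vertex has at most $M:=m+n_0$ smaller neighbours. We may therefore restrict attention to graphs with at most $Mk$ edges, where $k$ is the number of vertices.

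Let $H$ be dense and $U\subseteq V(H)$. Let $e(U)$ be the number of edges inside $U$, and let $\partial(U)$ be the number of edges with exactly one end in $U$. We distribute the amount $e(U)+\beta\partial(U)$ among the vertices of $U$. An edge leaving $U$ gives $\beta$ to its end in $U$. An edge inside $U$ gives $1/2$ to each end, unless one end has degree $2$ in $H$; then that end gets $3/5$ and the other gets $2/5$.

If $d\geq 3$, every vertex receives at least $d\min\{1/2,\beta\}>1$. If $d=2$, then $\beta>1/2$, a vertex of degree $2$ receives at least $2\min\{3/5,\beta\}>1$, and any other vertex receives at least $6/5$. So $e(U)+\beta\partial(U)\geq(1+2\eta)|U|$ for some $\eta=\eta(\beta)>0$. Multiplying by $1-\varepsilon/\beta$, we see that for all sufficiently small $\varepsilon$, all dense $H$ and all $U\subseteq V(H)$,
\begin{equation}
\label{eq:cost}
(1-\varepsilon)e(U)+(\beta-\varepsilon)\partial(U)\geq(1+\eta)|U| .
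\end{equation}
It follows that, for any real numbers $z_v\geq 1$,
\begin{equation}
\label{eq:layers}
\prod_{uv\in E(H)}\min\{z_u,z_v\}^{\beta-1}\max\{z_u,z_v\}^{\varepsilon-\beta}\leq\prod_{v\in V(H)}z_v^{-1-\eta}.
\end{equation}
Indeed, put $U=\{v:\ln z_v>y\}$ in (\ref{eq:cost}) and integrate over $y>0$. The two sides become the negative logarithms of the two sides of (\ref{eq:layers}).\\

Let $H$ be a dense graph with $k$ vertices, and let $X_H$ be the number of its embeddings into $G$. Every injection $f:V(H)\to\N$ satisfies $\prod_v f(v)\geq k!$. By (\ref{eq:product}) and (\ref{eq:layers}),
\begin{equation}
\label{eq:one}
\begin{split}
\E\left[X_H\mathbf 1_{\mathcal E_K}\right]&\leq C^{Mk}\sum_f\prod_v f(v)^{-1-\eta}\\
&\leq C^{Mk}(k!)^{-\eta/2}\Big(\sum_{j\geq 1}j^{-1-\eta/2}\Big)^k\leq e^{O(k)}k^{-\eta k/2},
\end{split}
\end{equation}
uniformly in $H$. In particular, a.s. $G$ has ${\sf Q1}$.

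If $d=2$, every non-empty set $U$ of vertices of a bowtie satisfies
$$
e(U)+\beta\partial(U)=\tfrac12\sum_{v\in U}\deg v+\left(\beta-\tfrac12\right)\partial(U)>|U| .
$$
So the bowtie satisfies (\ref{eq:cost}) for some positive $\eta$ and $\varepsilon$, and the same computation shows that a.s. it has finitely many copies.\\

Next, let $Y_k$ be the total number of dense subgraphs of $G$ with $k$ vertices. Such a subgraph is specified by its vertices $x_1<\ldots<x_k$ and a dense graph $H$ on $[k]$. Put $z_j=\max\{1,x_j/k\}$. The sequence $z_j$ is non-decreasing, and $x_j\geq jz_j$. For $i<j$, we thus have
$$
x_i^{\beta-1}x_j^{\varepsilon-\beta}\leq k^{\varepsilon}\,i^{\beta-1}j^{-\beta}\,z_i^{\beta-1}z_j^{\varepsilon-\beta}.
$$
By (\ref{eq:product}) and (\ref{eq:layers}),
$$
\E\left[Y_k\mathbf 1_{\mathcal E_K}\right]\leq(Ck^{\varepsilon})^{Mk}\Bigg(\sum_H\prod_{ij\in E(H),\,i<j}i^{\beta-1}j^{-\beta}\Bigg)\Bigg(\sum_{x_1<\ldots<x_k}\prod_{j}z_j^{-1-\eta}\Bigg).
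$$
Since $\sum_{i<j}i^{\beta-1}\leq j^{\beta}/\beta$, the first sum is at most $\prod_{i<j\leq k}(1+i^{\beta-1}j^{-\beta})\leq e^{k/\beta}$. The second sum is at most
$$
\frac{1}{k!}\Big(\sum_{x\geq 1}\max\{1,x/k\}^{-1-\eta}\Big)^k\leq\frac{(k+k/\eta)^k}{k!}=e^{O(k)}.
$$
Hence
\begin{equation}
\label{eq:all}
\E\left[Y_k\mathbf 1_{\mathcal E_K}\right]\leq e^{O(k)}k^{\varepsilon Mk}.
\end{equation}

Now condition on $G$, and apply (\ref{eq:one}) in $G'$ to each dense $k$-vertex subgraph of $G$. The probability that $\mathcal E_K$ and $\mathcal E'_K$ hold and some dense $k$-vertex graph embeds into both $G$ and $G'$ is at most $e^{O(k)}k^{(\varepsilon M-\eta/2)k}$. For $\varepsilon<\eta/(2M)$, this is summable over $k$. Since $K$ is arbitrary, the Borel--Cantelli lemma completes the proof of Part 2.

\subsection{Covering the vertices by dense subgraphs}
\label{sec:peel}

For a finite subgraph $F$ of $G$, put
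$$
D(F)=m|V(F)|+n_0^2-|E(F)| .
$$
This number is non-negative, because every vertex outside the seed has at most $m$ smaller neighbours. Let $D_n=D(G_n)$. The increment $D_{n+1}-D_n$ is at most the number of pairs of edges of the vertex $n+1$ that have a common head. By (\ref{eq:basic}) and (\ref{eq:moment}), for any fixed $\rho>2(1-\beta)$,
$$
\E[D_{n+1}-D_n]\leq m^2\sum_{v\leq n}\E p_n(v)^2\leq Cn^{-2}\sum_{v\leq n}(n/v)^{\rho}.
$$
Take $\rho=1/2$ if $\alpha<1$, and $\max\{1,2-2\beta\}<\rho<2-\beta$ if $\alpha=1$. We obtain
\begin{equation}
\label{eq:def}
\E D_n=O(\ln n)\quad\text{if }\alpha<1,\qquad\quad \E D_n=o(n^{1-\beta})\quad\text{if }\alpha=1 .
\end{equation}

Starting from $G_n$, delete a vertex of degree less than $d$, or two adjacent vertices of degree $2$, for as long as possible. Since $2\leq d\leq m$, each step decreases $D$ by at least $1$. So there are at most $D_n$ steps, and we delete at most $2D_n$ vertices and at most $(m+1)D_n$ edges. The remaining graph $F_n$ is dense or empty, and $D(F_n)\leq D_n$.

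Let $Z$ be the set of vertices that lie in no dense subgraph of $G$. All vertices of $Z\cap[n]$ are deleted, so
\begin{equation}
\label{eq:Z}
\sum_{v\in Z\cap[n]}|N_{G_n}(v)|\leq 2(m+1)D_n\qquad\text{for every }n\geq n_0.
\end{equation}
By L\'evy's lemma, a.s. $|N_{G_n}(v)|\geq(1-o(1))\sum_{j<n}p_j(v)$ for every $v$.

If $\alpha=1$, Part 1 now gives $\liminf_n|N_{G_n}(v)|/n^{1-\beta}>0$ for every $v$. On the other hand, (\ref{eq:def}) and Fatou's lemma give $\liminf_n D_n/n^{1-\beta}=0$ a.s. By (\ref{eq:Z}), the set $Z$ is empty.

If $\alpha<1$, then (\ref{eq:basic}) gives $\liminf_n|N_{G_n}(v)|/\ln n\geq c$, with the same $c$ for all $v$. Also, a.s. $\liminf_n D_n/\ln n<\infty$. By (\ref{eq:Z}), the set $Z$ is finite. Suppose that $v\in Z$. As $v$ has infinite degree, it has $d+1\geq 3$ neighbours outside $Z$. They lie in a common dense subgraph, and adding $v$ together with these $d+1$ edges keeps the subgraph dense. This is a contradiction, so $Z$ is empty here too. Part 3 is proved.

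\section{Proof of Lemma~\ref{lem:move}}
\label{sec:move}

Let $h$ and $h'$ be finite histories of equal length that differ only in the head of one edge, which is $u$ in $h$ and $w$ in $h'$. We first show that the relative entropy of the laws of their continuations satisfies
\begin{equation}
\label{eq:KL}
\mathrm{KL}(\mu_h\,\|\,\mu_{h'})\leq C_0,
\end{equation}
where $C_0$ depends only on the model.

Extend both histories by the same continuation up to time $n$. In this paragraph, primes refer to $h'$. Put $r_v=(W'_n(v)/W_n(v))^{\alpha}$. Then $r_v=1$ for $v\notin\{u,w\}$. For $v\in\{u,w\}$, the numbers $W_n(v)$ and $W'_n(v)$ differ by $1$ and are both at least $b$. So $r_v$ is bounded away from $0$ and equals $1+O(1/W_n(v))$. Therefore
\begin{align*}
\mathrm{KL}(p_n\,\|\,p'_n)&=\ln\sum_v p_n(v)r_v-\sum_v p_n(v)\ln r_v\\
&\leq\sum_v p_n(v)(r_v-1-\ln r_v)\leq C\sum_{v\in\{u,w\}}\frac{p_n(v)}{W_n(v)^2}.
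\end{align*}
Each step consists of $m$ independent choices, and $mp_n(v)$ is the conditional mean of $W_{n+1}(v)-W_n(v)$. By the chain rule for relative entropy,
$$
\mathrm{KL}(\mu_h\,\|\,\mu_{h'})\leq C\sum_{v\in\{u,w\}}\E_{\mu_h}\sum_n\frac{W_{n+1}(v)-W_n(v)}{W_n(v)^2}\leq 2Cm\sum_{j\geq 0}\frac{1}{(b+j)^2}.
$$
This proves (\ref{eq:KL}). In particular, $\mu_h$ is absolutely continuous with respect to $\mu_{h'}$, and vice versa. Any two histories of equal length are linked by finitely many changes of a single head, so Part 1 follows.\\

For Part 2, we may assume that $A$ is a Borel set. Fix $\varepsilon_0\in(0,1/2)$ with $\frac12\ln(1/\varepsilon_0)-\ln 2>C_0$. For a finite history $h$, let $A_h$ be the set of its continuations that lead to $A$. Call $h$ {\it good} if $\mu_h(A_h)\geq 1-\varepsilon_0$.

If two good histories $h,h'$ differ in a single head, then $A_h\cap A_{h'}\neq\varnothing$. Otherwise $\mu_h(A_h)\geq 1/2$ and $\mu_{h'}(A_h)\leq\varepsilon_0$, so that $\mathrm{KL}(\mu_h\,\|\,\mu_{h'})\geq\frac12\ln(1/\varepsilon_0)-\ln 2$, contrary to (\ref{eq:KL}). It therefore suffices to find two good histories of some length $x>s$ that differ as described in Part 2.

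Suppose that there are none. Take any history of length $n\geq s$, and choose the heads of the last $m-1$ edges of the vertex $n+1$ outside $\{u,w\}$. Then at least one of the choices $u,w$ for the first head gives a history that is not good. So, given $\F_n$, the history of length $n+1$ fails to be good with probability at least
$$
\min\{p_n(u),p_n(w)\}\,\left(1-p_n(u)-p_n(w)\right)^{m-1}.
$$
By (\ref{eq:basic}) and Part 1 of Lemma~\ref{lem:local}, the sum of these numbers a.s. diverges. Hence a.s. $\Pr(A\mid\F_n)<1-\varepsilon_0$ for infinitely many $n$. But, by martingale convergence, $\Pr(A\mid\F_n)\to 1$ a.s. on $A$. This contradicts $\Pr(A)>0$.

\section{Proof of Lemma~\ref{lem:super}}
\label{sec:super}

Take a large $N\geq 4s$. Condition on the history that starts with $h$ and in which the vertices $s+1,\ldots,N$ send all their edges to the vertex $1$. Then $\deg_N 1\geq 3N/4$. Call an edge sent by a vertex greater than $N$ {\it stray} if its head is not $1$. Let $\tau$ be the first time $n\geq N$ at which one of the following holds:

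(a) $\deg_n 1<n/2$;

(b) some stray edge has its head in $[s]$;

(c) some $L$ stray edges form a connected multigraph.

\noindent It suffices to show that $\Pr(\tau<\infty)\to 0$ as $N\to\infty$.

For $N\leq n<\tau$, the degrees of all vertices other than $1$ are bounded by a constant independent of $N$. Hence
\begin{equation}
\label{eq:stray}
p_n(v)\leq Cn^{-\alpha}\qquad\text{for }v\neq 1 .
\end{equation}
In particular, $p_n(1)\geq 3/4$ when $N$ is large. If (a) holds at time $\tau=n$, then $n>3N/2$, and fewer than half of the vertices $N+1,\ldots,n$ sent their first edge to $1$. By Hoeffding's inequality, the total probability of this is at most $\sum_{n>3N/2}e^{-(n-N)/8}=o(1)$. By (\ref{eq:stray}), the probability that (b) holds at time $\tau$ is at most $\sum_{n\geq N}Cms\,n^{-\alpha}=o(1)$.

For (c), fix one of the finitely many connected multigraphs $T$ with $L$ edges. Every proper subset $U\subset V(T)$ meets at least $|U|$ edges, and $|V(T)|\leq L+1$. So every $U\subseteq V(T)$ meets at least $\frac{L}{L+1}|U|$ edges. Let $f:V(T)\to\N$ be an injection. By (\ref{eq:stray}) and the integration used for (\ref{eq:layers}), the image of $T$ is formed by stray edges not later than time $\tau$ with probability at most
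$$
C\prod_{uv\in E(T)}\max\{f(u),f(v)\}^{-\alpha}\leq C\prod_{v\in V(T)}f(v)^{-\alpha L/(L+1)}.
$$
Since $\alpha L>L+1$, the sum over all $f$ converges. Only injections with $\max f>N$ are relevant, so their contribution is $o(1)$. The lemma follows.

\section{Proof of Theorems~\ref{th:law} and~\ref{th:split}}
\label{sec:cons}

\subsection{The number of variables}

Let $X$ and $Y$ be disjoint finite sets with $|X|\leq d-1$. The vertex $n+1$ is joined to all of $X$ and to none of $Y$ with conditional probability at least
$$
\prod_{v\in X}p_n(v)\cdot\Big(1-\sum_{v\in Y}p_n(v)\Big)^{m}.
$$
As $(d-1)\beta\leq 1$, Part 1 of Lemma~\ref{lem:local} shows that the sum of these numbers a.s. diverges. So a.s. there are infinitely many such vertices for all $X$ and $Y$.

On any two graphs with this extension property, Duplicator can play the $d$-pebble game forever: when a pebble is moved, she has to copy equalities and adjacencies to at most $d-1$ other pebbled vertices. Hence all such graphs satisfy the same FO sentences with at most $d$ variables (see~\cite{KV} or~\cite[Chapter 11]{L}). This gives the $\mathrm{FO}^{d}$ zero-one law.\\

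We now find a sentence $\varphi$ with $d+1$ variables such that $0<\Pr(G\models\varphi)<1$. If $d\geq 3$, let $\varphi$ say that there is a copy of $K_{d+1}$, and call such copies {\it witnesses}. If $d=2$, let $\varphi$ say that there are edges $xy$ and $xz$, each lying in a triangle, such that $y$ and $z$ are distinct and non-adjacent. Three variables suffice, since the third variable can be reused in each triangle condition. In this case, the witnesses are bowties and copies of $K_4$ minus an edge. In both cases, $\varphi$ implies that there is a witness. Every witness is dense or a bowtie, so a.s. there are finitely many of them by Lemma~\ref{lem:local}.

Since $d\leq m$, with positive probability the first vertices after the seed induce $K_{d+1}$ (if $d\geq 3$) or $K_4$ minus an edge (if $d=2$). So $\Pr(G\models\varphi)>0$.

Conversely, there are a history $h$ of some length $N$ and a set $B$ of continuations with $\mu_h(B)>0$ for which all witnesses lie inside $[N]$. Form $h'$ from $h$ by redirecting all edges of each vertex $n_0+1,\ldots,N$ to the head of its first edge. By Lemma~\ref{lem:move}, $\mu_{h'}(B)>0$. For a continuation in $B$, the simple graph given by $h'$ is a subgraph of the one given by $h$, and it has no triangle inside $[N]$. It therefore has no witness. So $\Pr(G\models\varphi)<1$, and Theorem~\ref{th:law} is proved.

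\subsection{The time of splitting}

Since $\hat t_n$ is non-decreasing in $n$, it is enough to bound $\hat t_t$ from below and $\hat t_{\infty}$ from above. The graph $F_t$ from Section~\ref{sec:peel} is a subgraph of $G_t=G'_t$. It has $k\geq t-2D_t$ vertices and at least $mk-D_t$ edges. By (\ref{eq:def}), $D_t=o(t/\ln t)$ in probability. This gives the lower bound.

For the upper bound, fix $\lambda\in(0,1)$, and take $\varepsilon$ so small that (\ref{eq:cost}) holds and $2\varepsilon M<\lambda\eta/2$. Almost surely, $G$ has the following two properties:

--- $Y_k\leq k^{2\varepsilon Mk}$ for all large $k$, by (\ref{eq:all}) and the Borel--Cantelli lemma;

--- for some $\Delta$, any $m$ vertices have at most $\Delta$ common neighbours, by (\ref{eq:one}) applied to the dense graphs $K_{m,r}$ with $r\to\infty$.

\noindent The marginal laws of $G$ and $G'$ do not depend on $t$. At the cost of an arbitrarily small probability, we may therefore fix $\Delta$ and $K$, condition on $\vec G$, and assume that the first property holds for all $k\geq t$, that the second holds with this $\Delta$, and that $\mathcal E'_K$ holds.

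Let $H\subseteq G$ be dense, with $k\geq t/(1-\lambda)$ vertices and at least $mk-k/\ln k$ edges. An embedding $f$ of $H$ into $G'$ orients each edge towards the end with the smaller image, and defines the set $X=f^{-1}([t])$. There are $e^{O(k)}$ choices for the orientation and for $X$. Vertices mapped outside the seed have out-degree at most $m$. By the edge count, at most $k/\ln k+n_0^2$ vertices have out-degree less than $m$.

The restriction $f|_X$ is an embedding into $G_t$, and no edge is directed out of $X$. Choose the images of the vertices of $X$ one by one, treating out-neighbours first. There are at most $\Delta$ choices for a vertex of out-degree at least $m$, and at most $t\leq k$ choices for any other vertex. So there are at most $\Delta^kk^{k/\ln k+n_0^2}=e^{O(k)}$ possibilities for $f|_X$.

Given $\vec G$, the bound (\ref{eq:product}) remains valid in $G'$ for edges whose larger end exceeds $t$. Apply (\ref{eq:layers}) with $z_v=1$ for $v\in X$ and $z_v=f(v)$ otherwise. At least $k-t\geq\lambda k$ vertices lie outside $X$. As in (\ref{eq:one}), the probability that $\mathcal E'_K$ holds and a given $f|_X$ extends to an embedding of $H$ is at most
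$$
C^{Mk}\sum_{f}\prod_{v\notin X}f(v)^{-1-\eta}\leq e^{O(k)}\left(\lceil\lambda k\rceil!\right)^{-\eta/2}\leq e^{O(k)}k^{-\lambda\eta k/2},
$$
where the sum is over injective extensions. Summing over all choices, over $H$ and over $k\geq t/(1-\lambda)$, we get at most
$$
\sum_{k\geq t}e^{O(k)}k^{(2\varepsilon M-\lambda\eta/2)k}=o(1)\qquad\text{as }t\to\infty .
$$
Hence $\Pr(\hat t_{\infty}\geq t/(1-\lambda))\to 0$ for every $\lambda$, and Theorem~\ref{th:split} is proved.

\section{Discussions}
\label{sec:disc}

Theorem~\ref{th:rigid} shows that, for $\alpha\leq 1$ and $m\beta>1$, two independent samples are a.s. separated by some FO sentence. The number of variables in that sentence depends on the samples. The proof of Theorem~\ref{th:law} shows that $d$ variables a.s. do not suffice, while, for a triangle-free seed, $d+1$ variables suffice with positive probability. We do not know whether some fixed number of variables suffices almost surely. The answer may differ for $\beta>1/2$ and for $\beta\leq 1/2$, since in the latter case $G$ has diameter $2$ and distances carry almost no information.\\

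When $\alpha\leq 1$ and $m\beta\leq 1$, the infinite unlabelled graphs say nothing about the time of splitting, by Part 1 of Theorem~\ref{th:iso}. Finite graphs may still reveal it, as they do for the trees studied in~\cite{RS}. Our argument does not apply in this range, which includes the Barab\'asi--Albert rule with $m=2$. For $m\beta>1$, it would be interesting to find the smallest possible error in estimating $t$, and in particular to decide when $t$ can be recovered exactly.

\end{document}
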